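\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{strategy}[theorem]{Strategy}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Integral points off dual varieties via Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14G05; Secondary: 11G50, 11J68}
\keywords{Integral points, dual varieties, Jacobians, Roth's theorem}

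\begin{abstract}
Let $C\subset\PP^n$ be a nondegenerate smoothly branched curve of positive
genus over a number field. Chen, Garcia-Fritz, Mathur and Pasten proved that
the complement of the dual hypersurface of $C$ has finitely many $S$-integral
points. We give a short proof, which is the same in every genus and comes down
to one height inequality. Roth's theorem and the weak Mordell--Weil theorem
take the place of Faltings' theorem, moduli stacks and analytic degeneration.
We also give short proofs of their answer to a question of Achenjang and
Morrow and of their criterion for families of marked curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lang--Vojta conjecture}

By Siegel's theorem, an affine curve of negative Euler characteristic has
finitely many integral points. The expected analogue in higher dimension is
the following; see \cite{Vojta87}.

\begin{conjecture}[Lang--Vojta]
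Let $D$ be a normal crossings divisor on a smooth projective variety $X$ over
a number field. If $K_X+D$ is big, then no set of integral points of
$X\setminus D$ is Zariski dense.
\end{conjecture}

Most known cases require $D$ to have many components, or $X$ to map to an
abelian variety. Irreducible divisors in projective space offer neither
advantage, and few of them can be handled, even if bad singularities are
allowed. Chen, Garcia-Fritz, Mathur and Pasten \cite{CGMP} recently found a
large explicit class of such divisors. The purpose of this note is to simplify
the proof of their main theorem.

\subsection{Arithmetic results}

Let $k$ be a number field and let $C\subset\PP^n$ be a geometrically integral
projective curve over $k$. Its \emph{dual variety} $C^*\subset\Pd^n$ is the
closure of the set of hyperplanes tangent to $C$ at a smooth point. As in
\cite{CGMP}, we call $C$ \emph{smoothly branched} if its normalization map is
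unramified.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $C$ is smoothly branched, lies in no hyperplane, and has
geometric genus $g\geq1$. Then $(\Pd^n,C^*)$ is arithmetically hyperbolic:
over every finite extension of $k$, every set of integral points of
$\Pd^n\setminus C^*$ is finite.
\end{theorem}

The arithmetic inputs to our proof are Roth's theorem, the weak Mordell--Weil
theorem, and the finiteness theorems of Hermite and Northcott. These are the
inputs to the textbook proof of Siegel's theorem. One should not expect to
need much less, as the next example shows.

\begin{example}
The dual of the Fermat cubic is the sextic
$U^6+V^6+W^6=2(U^3V^3+V^3W^3+W^3U^3)$. It meets the line $W=0$ in exactly
three points. So Theorem \ref{thm:intro} for this one curve already implies
that the $S$-unit equation has finitely many solutions.
\end{example}

In \cite{CGMP}, Theorem \ref{thm:intro} is used to answer a question of
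Achenjang and Morrow \cite[Question 1]{AM}. We include a short deduction,
which needs no normality assumption.

\begin{theorem}[see Corollary \ref{cor:AM}]
Every projective $k$-variety $X$ of dimension at least $2$ carries a
geometrically irreducible ample divisor $D$ with $(X,D)$ arithmetically
hyperbolic.
\end{theorem}

The introduction of \cite{CGMP} states two further theorems, one on families
of marked curves and one on duals of rational curves. We reprove them in
Section \ref{sec:families}, which plays no part in the proof of Theorem
\ref{thm:intro}.

\subsection{Contracting the boundary in the Jacobian}

Our starting point is that the diagonal of the square of a curve, although a
divisor, is the preimage of a single \emph{point} of the Jacobian.
Approximation to a point is within the reach of Roth's theorem.

\begin{strategy}
Let $H$ run over a set of $S$-integral points of $\Pd^n\setminus C^*$.
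\begin{enumerate}
\item The points $p_1,\dots,p_d$ cut out by $H$ on the normalization of $C$
stay distinct modulo the primes outside $S$. Hence they are rational over a
number field that does not depend on $H$.
\item If $H$ has large height, then it is very close to $C^*$ at some place
of $S$. So some class $[p_i-p_j]$ is a nonzero rational point of the Jacobian
that is very close to the origin.
\item Rational points of an abelian variety cannot approach the origin so
quickly.
\end{enumerate}
\end{strategy}

\begin{example}\label{ex:cubic}
For a smooth plane cubic, Siegel's theorem can stand in for the last two
steps. Take a flex as the origin, so that $p_1+p_2+p_3=0$. The differences
$p_1-p_2$ and $p_1-p_3$ are integral points of $C\setminus\{0\}$, so they take
finitely many values. Their sum is $3p_1$. This leaves finitely many triples
$(p_1,p_2,p_3)$, and hence finitely many lines $H$.
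\end{example}

\subsection{Previous work}
The argument is related to earlier ones as follows.

\begin{enumerate}
\item The proof of Theorem \ref{thm:intro} in \cite[\S6]{CGMP} has two cases.
For $g\geq2$ it is a quick application of Chevalley--Weil and of Faltings'
proof of the Mordell conjecture \cite{Faltings83}. For $g=1$ it uses the stack
of genus one curves with a multisection, the theorems of Shafarevich and
Siegel, a Chevalley--Weil theorem for stacks, and an analytic degeneration
argument \cite[\S\S3, 5]{CGMP}. We keep the Chevalley--Weil step of the first
case and the description of $C^*$ from \cite[\S4]{CGMP}, and we reprove both.
The other ingredients are not needed.

\item For $n=2$, the complex analytic counterpart of Theorem \ref{thm:intro}
is due to Dethloff and Zaidenberg \cite{DZ}, who build on work of Zariski and
Green. They use the same cover as we do, and Example \ref{ex:cubic} is the
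arithmetic form of their argument in genus one. For $g\geq2$ they use
uniformization by the disc, whose arithmetic analogue would again be Faltings'
theorem.

\item Splitting an irreducible branch curve on a Galois cover, and lifting
integral points to that cover, is the method of Faltings \cite{Faltings02}.
See also Zannier \cite{Zannier} and Vojta \cite{Vojta09}. These works conclude
with the Product Theorem or the Subspace Theorem, under numerical hypotheses.

\item Step (3) is classical and underlies Siegel's theorem; see
\cite[\S7.3]{Serre}. We prove it in Lemma \ref{lem:siegel}. Garcia-Fritz and
Pasten \cite[Lemma 4.1]{GP} pull this estimate back along a map to an abelian
variety in order to control approximation to a zero-cycle. What we add is the
observation that, on the cover, it controls the whole of an ample boundary
divisor.
\end{enumerate}

\subsection{Conventions}
Varieties are geometrically integral, separated and of finite type. The letter
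$K$ denotes a number field, and $S$ a finite set of places of $K$ containing
the archimedean ones. Absolute values are normalized so that the product
formula holds and $h(x)=\sum_v\log\|x\|_v$ is the usual height on $\PP^N(K)$,
where $\|x\|_v=\max_i|x_i|_v$. We fix an extension of each $|\cdot|_v$ to
$\overline K$. A term $O(1)$ may depend on everything except the varying
point.

\section{Preliminaries}

\subsection{Integral points}

\begin{definition}
Let $U$ be a $K$-variety. A set $\Sigma\subset U(K)$ is \emph{integral} if,
for some $S$, all its points extend to $\OO_{K,S}$-points of one finite type
model of $U$ over $\OO_{K,S}$. A pair $(X,D)$ over $k$ is \emph{arithmetically
hyperbolic} if, for every finite extension $K/k$, every integral subset of
$(X\setminus D)(K)$ is finite.
\end{definition}

This is equivalent to the definition in \cite[\S2.1]{CGMP}. By spreading out,
any model will do once $S$ is enlarged. Integrality is preserved by morphisms
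and by finite extensions of $K$.

\begin{lemma}[Chevalley--Weil]\label{lem:CW}
Let $V\to U$ be finite \'etale and let $\Sigma\subset U(K)$ be integral. Then
all points of $V(\overline K)$ above $\Sigma$ are rational over a single
finite extension of $K$.
\end{lemma}

\begin{proof}
After enlarging $S$, the map extends to a finite \'etale map of models. The
points in question then generate extensions of $K$ of bounded degree that are
unramified outside $S$. By Hermite's theorem there are finitely many such
extensions.
\end{proof}

\subsection{Weil functions}

Let $X\subset\PP^N$ be a projective scheme over $K$ or $\overline K$, possibly
reducible. If the closed subscheme $Y\subset X$ is cut out by forms
$F_1,\dots,F_s$, put
\[
\lambda_{Y,v}(x)=\min_i\,\log\frac{\|x\|_v^{\deg F_i}}{|F_i(x)|_v}
\qquad\text{for }x\in(X\setminus Y)(\overline K).
\]
This is minus the logarithm of the $v$-adic distance from $x$ to $Y$. Up to
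$O(1)$, it does not depend on the forms or on the embedding. We need two
formal properties \cite[Theorem 2.1]{Silverman}.
\begin{itemize}
\item[(W1)] For a morphism $\phi\colon X'\to X$ of projective schemes,
$\lambda_{Y,v}\circ\phi=\lambda_{\phi^{-1}(Y),v}+O(1)$.
\item[(W2)] If the ideal sheaves satisfy
$\mathcal I_Y\supset(\mathcal I_{Y_1}\cdots\mathcal I_{Y_l})^c$, then
$\lambda_{Y,v}\leq c\sum_i\lambda_{Y_i,v}+O(1)$. By the Nullstellensatz, such
a $c$ exists whenever $Y\subset\bigcup_iY_i$ as sets.
\end{itemize}

\subsection{Approximating the origin of an abelian variety}

We use Roth's theorem \cite[Theorem 6.2.3]{BG} in the following form: for a
fixed place $v$ and a fixed $\alpha\in\overline K$,
\[
-\log|\beta-\alpha|_v\leq 3h(\beta)+O(1)
\qquad\text{for all }\beta\in K\setminus\{\alpha\}.
\]

\begin{lemma}[Siegel]\label{lem:siegel}
Let $A\subset\PP^N_K$ be an abelian variety, embedded by a symmetric line
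bundle. For every place $v$ and every $\eps>0$,
\[
\lambda_{0,v}(a)\leq\eps\,h(a)+O(1)
\qquad\text{for all }a\in A(K)\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Fix an integer $m\geq1$ with $6/m^2\leq\eps$. The group $A(K)/mA(K)$ is finite
by the weak Mordell--Weil theorem. So it suffices to treat the points
$a=mb+a_0$, with $a_0$ fixed and $b\in A(K)$. The map $b\mapsto mb+a_0$ is
\'etale, so its fiber $B$ over $0$ is finite and reduced. We have $b\notin B$
because $a\neq0$. By (W1), and (W2) with $c=1$,
\[
\lambda_{0,v}(a)\leq\sum_{\tau\in B(\overline K)}\lambda_{\tau,v}(b)+O(1).
\]
Choose disjoint small $v$-adic balls around the points $\tau$, each inside a
standard affine chart. The term $\lambda_{\tau,v}(b)$ is bounded unless $b$
lies in the ball around $\tau$, and this happens for at most one $\tau$. For
that $\tau$, some coordinate $t=x_i/x_j$ of the chart has $t(b)\neq t(\tau)$.
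Since $h(t(b))\leq h(b)$, Roth's theorem gives
\[
\lambda_{\tau,v}(b)\leq-\log|t(b)-t(\tau)|_v+O(1)\leq3h(b)+O(1).
\]
Hence $\lambda_{0,v}(a)\leq3h(b)+O(1)$. Finally, $h=\hat h+O(1)$, where the
N\'eron--Tate height $\hat h$ is a nonnegative quadratic form. Thus
$m^2\hat h(b)=\hat h(a-a_0)\leq2\hat h(a)+2\hat h(a_0)$, and so
$3h(b)\leq\eps h(a)+O(1)$.
\end{proof}

\section{Duals and ordered hyperplane sections}\label{sec:duals}

Let $n\geq2$, and let $C\subset\PP^n_k$ be a smoothly branched curve of degree
$d$ that lies in no hyperplane. Write $\nu\colon\Ct\to\PP^n$ for its
normalization. The symmetric power $\Ct^{(d)}=\Ct^d/S_d$ is smooth and
parametrizes effective divisors of degree $d$ \cite[\S3]{Milne}. So
$H\mapsto\nu^*H$ is a morphism $\Pd^n\to\Ct^{(d)}$.

\begin{lemma}\label{lem:dual}
The dual $C^*$ is a hypersurface, and $H\in C^*$ if and only if $\nu^*H$ is
not reduced.
\end{lemma}

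\begin{proof}
Since $\nu$ is unramified, every $p\in\Ct$ has a tangent line in $\PP^n$, and
$\nu^*H\geq2p$ exactly when $H$ contains this line. Therefore
\begin{equation}\label{eq:T}
T=\{(p,H)\in\Ct\times\Pd^n:\ \nu^*H\geq2p\}
\end{equation}
is a $\PP^{n-2}$-bundle over $\Ct$. The part of $T$ above the smooth locus of
$C$ is dense, so the image of $T$ in $\Pd^n$ is $C^*$. This proves the second
claim, and shows that $C^*$ is nonempty of dimension at most $n-1$. As $C^*$
is the preimage of a divisor in the smooth variety $\Ct^{(d)}$, namely the
non-reduced locus, it is a hypersurface.
\end{proof}

Now order the points of a hyperplane section. That is, consider the projective
scheme
\[
Z=\Pd^n\times_{\Ct^{(d)}}\Ct^d
 =\{(H,p_1,\dots,p_d):\ \nu^*H=p_1+\dots+p_d\}.
\]
Let $\pi\colon Z\to\Pd^n$ be the projection. Let $J$ be the Jacobian of $\Ct$,
and for $i<j$ let $\delta_{ij}\colon Z\to J$ be the morphism given by
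$[p_i-p_j]$.

\begin{lemma}\label{lem:cover}
The map $\pi$ is finite and surjective, and it is \'etale over
$\Pd^n\setminus C^*$. If $\Ct$ has genus $g\geq1$, then as sets
\[
\pi^{-1}(C^*)=\bigcup_{i<j}\delta_{ij}^{-1}(0).
\]
\end{lemma}

\begin{proof}
The quotient map $\Ct^d\to\Ct^{(d)}$ is finite and surjective. It is \'etale
over the reduced divisors, above which $S_d$ acts freely. By Lemma
\ref{lem:dual}, this gives the first claim, and $\pi^{-1}(C^*)$ is the locus
where $p_i=p_j$ for some $i<j$. On a curve of positive genus, $[p-q]=0$ if and
only if $p=q$.
\end{proof}

\section{Arithmetic hyperbolicity via the Jacobian}

\begin{theorem}\label{thm:main}
Let $C\subset\PP^n$ be a geometrically integral, smoothly branched projective
curve over a number field $k$. If $C$ has geometric genus $g\geq1$ and lies in
no hyperplane, then $(\Pd^n,C^*)$ is arithmetically hyperbolic.
\end{theorem}

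\begin{proof}
Since $g\geq1$ we have $n\geq2$, so Section \ref{sec:duals} applies. Let $F$
be a form of degree $e\geq1$ defining $C^*$, and embed $J$ by a symmetric very
ample line bundle.

Let $K/k$ be finite and let $\Sigma\subset(\Pd^n\setminus C^*)(K)$ be
integral. By Lemmas \ref{lem:CW} and \ref{lem:cover}, we may enlarge $K$ so
that each $H\in\Sigma$ equals $\pi(z)$ for some $z\in Z(K)$. By integrality,
we may then fix $S$ so that $|F(H)|_v=\|H\|_v^e$ for all $H\in\Sigma$ and
$v\notin S$. The product formula gives
\begin{equation}\label{eq:one}
e\,h(H)=\sum_{v\in S}\lambda_{C^*,v}(H).
\end{equation}
By Lemma \ref{lem:cover}, every $\delta_{ij}(z)$ is a \emph{nonzero} point of
$J(K)$. The same lemma, with (W1) and (W2), gives a constant $c_1>0$ such that
\begin{equation}\label{eq:two}
\lambda_{C^*,v}(H)\leq c_1\sum_{i<j}\lambda_{0,v}(\delta_{ij}(z))+O(1)
\qquad\text{for }v\in S.
\end{equation}
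As $\pi$ is finite, $\pi^*\OO(1)$ is ample. So for some $c_2>0$ all the
bundles $\pi^*\OO(c_2)\otimes\delta_{ij}^*\OO(-1)$ are globally generated, and
therefore
\begin{equation}\label{eq:three}
h(\delta_{ij}(z))\leq c_2\,h(H)+O(1).
\end{equation}
Apply Lemma \ref{lem:siegel} to each term on the right of \eqref{eq:two}.
Together with \eqref{eq:one} and \eqref{eq:three}, this yields, for every
$\eps>0$,
\[
e\,h(H)\leq\eps\,c_1c_2\,|S|\binom d2\,h(H)+O(1)
\qquad\text{for all }H\in\Sigma.
\]
Here $c_1$, $c_2$ and $S$ do not depend on $\eps$. Taking $\eps$ small, we see
that $h$ is bounded on $\Sigma$. So $\Sigma$ is finite by Northcott's theorem.
\end{proof}

The proof of Theorem \ref{thm:intro} is now complete. For the question of
Achenjang and Morrow we use two standard facts. Let $f_1\colon V_1\to\PP^n$
and $f_2\colon V_2\to\PP^n$ be morphisms from smooth projective varieties over
$\overline k$. For $\gamma\in\mathrm{PGL}_{n+1}(\overline k)$, let $W_\gamma$
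be the fiber product of $f_1$ and $\gamma\circ f_2$. By Kleiman
\cite[Theorem 2]{Kleiman}, $W_\gamma$ is smooth for all $\gamma$ in a dense
open set. By Fulton and Hansen \cite{FH}, $W_\gamma$ is nonempty and connected
if $\dim f_1(V_1)+\dim f_2(V_2)>n$. The idea of pulling back a general
translate of the dual of an elliptic curve is taken from \cite[\S6]{CGMP}.

\begin{corollary}\label{cor:AM}
Let $X$ be a projective $k$-variety with a very ample line bundle
$\mathcal L$, and let $n\geq\dim X\geq2$. There is a geometrically irreducible
divisor $D\in|\mathcal L^{\otimes(2n+2)}|$ such that $(X,D)$ is arithmetically
hyperbolic.
\end{corollary}

\begin{proof}
Any $n+1$ general sections of $\mathcal L$ define a finite morphism
$\phi\colon X\to\Pd^n$. Let $C\subset\PP^n$ be an elliptic curve over $k$,
embedded by a complete linear system of degree $d=n+1$. By the class formula,
$\deg C^*=2d+2g-2=2n+2$. Let $V_1$ be a projective resolution of
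$X_{\overline k}$, and let $V_2=T_{\overline k}$ be as in \eqref{eq:T}. The
dimensions of their images in $\Pd^n$ add up to $\dim X+n-1>n$.

Since $\mathrm{PGL}_{n+1}(k)$ is Zariski dense, it contains a $\gamma$ with
$W_\gamma$ smooth and $\phi(X)\not\subset\gamma C^*$. Being smooth and
connected, $W_\gamma$ is irreducible. It surjects onto the support of
$D_{\overline k}$, where $D=\phi^*(\gamma C^*)$. So $D$ is geometrically
irreducible. Finally, $X\setminus D\to\Pd^n\setminus\gamma C^*$ has finite
fibers and preserves integrality, so Theorem \ref{thm:main} finishes the
proof.
\end{proof}

\section{Marked curve fibrations and rational curves}\label{sec:families}

In this section we reprove the criterion of \cite[\S7]{CGMP}. The curve is now
allowed to vary. We therefore keep the arithmetic inputs of \cite{CGMP},
including Faltings' theorems when $g\geq2$, and simplify only the geometry. An
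argument over a discrete valuation ring replaces the stacks and the analysis.

\begin{setup}
Let $X$ be a $k$-variety, and let $P\to X$ be a smooth proper family of
geometrically connected curves of genus $g$. Let $\Delta\subsetneq X$ and
$I\subset P$ be closed subschemes such that $I$ is finite \'etale of degree
$r$ over $U=X\setminus\Delta$. Assume $r\geq2$, and $r\geq4$ if $g=0$. Call
$x\in\Delta(\overline k)$ a \emph{collision point} if
\begin{itemize}
\item $I$ is finite and flat over the local ring of $X_{\overline k}$ at $x$,
\item the fiber $I_x$ is not reduced, and
\item when $g=0$, every point of $I_x$ has multiplicity at most $r-2$.
\end{itemize}
The \emph{type} of a point $y\in U(\overline k)$ is the
$\overline k$-isomorphism class of the pair $(P_y,I_y)$.
\end{setup}

\begin{lemma}\label{lem:types}
The points of an integral set $\Sigma\subset U(K)$ have finitely many types.
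\end{lemma}

\begin{proof}
Spread out the family over $U$ and apply Lemma \ref{lem:CW} to $I|_U\to U$.
After enlarging $K$ and $S$, each $y\in\Sigma$ gives a smooth proper curve
over $\OO_{K,S}$ with $r$ disjoint sections.

If $g=0$, send three of the sections to $0,1,\infty$. Each other section
becomes a number $u$ with $u,1-u\in\OO_{K,S}^\times$. There are finitely many
such $u$ by Siegel's theorem for $\PP^1\setminus\{0,1,\infty\}$.

If $g=1$, take the first section as the origin. By Shafarevich's theorem there
are finitely many elliptic curves over $\OO_{K,S}$. By Siegel's theorem, each
has finitely many sections disjoint from the origin. (See \cite{Serre} for
these results.)

If $g\geq2$, then by \cite{Faltings83} there are finitely many curves of genus
$g$ over $K$ with good reduction outside $S$, and each has finitely many
$K$-points.
\end{proof}

The case $g=0$ of the next lemma reflects the known description of the orbit
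closures of binary forms; see \cite{AF} and \cite[Lemma 2.1]{DZ}.

\begin{lemma}\label{lem:collision}
Let $Y\subset X_{\overline k}$ be a closed subvariety in which the points of a
single type $(C,E)$ are Zariski dense. Then $Y$ contains no collision point.
\end{lemma}

\begin{proof}
Isomorphisms $(C,E)\to(P_y,I_y)$ respect the ample divisors $E$ and $I_y$, so
their graphs have a fixed Hilbert polynomial. They are therefore parametrized
by a scheme $W$ of finite type over $Y\cap U_{\overline k}$. The image of $W$
is constructible and dense, so it contains a dense open set $Y^\circ$ of $Y$.

Suppose that $x\in Y$ is a collision point. Take an irreducible curve in $Y$
that passes through $x$ and meets $Y^\circ$. Its generic point lifts to $W$
over a finite extension of its function field. Normalize the curve in that
extension and complete at a point above $x$. With $R=\overline k[[t]]$, this
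gives a map $\Spec R\to Y$ sending the closed point to $x$, and an isomorphism
$\alpha\colon(C,E)\to(P_R,I_R)$ over the fraction field of $R$.

For $q\in E$, let $s_q$ be the section of $P_R$ extending $\alpha(q)$. The
subschemes $I_R$ and $\sum_qs_q$ are flat over $R$ and have the same generic
fiber, so they are equal. In particular,
\[
I_x=\sum_{q\in E}s_q(0).
\]
If $g\geq1$, then $\alpha$ extends to an isomorphism $C_R\to P_R$, because a
curve of positive genus has at most one smooth proper model
\cite[Proposition 10.1.21]{Liu}. So $I_x$ is reduced, a contradiction.

If $g=0$, identify $C_R$ and $P_R$ with $\PP^1_R$. Represent $\alpha$ by a
$2\times2$ matrix $M$ over $R$ with $M(0)\neq0$. If $M(0)$ is invertible, then
$I_x$ is reduced. If $M(0)$ has rank one, then $s_q(0)$ is the image of $M(0)$
for every $q$ other than the kernel of $M(0)$. So $I_x$ has a point of
multiplicity at least $r-1$. Both cases contradict the choice of $x$.
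\end{proof}

\begin{theorem}\label{thm:criterion}
In the setup above, let $K/k$ be finite and let $\Sigma\subset U(K)$ be
integral.
\begin{itemize}
\item[(i)] If there is a collision point, then $\Sigma$ is not Zariski dense.
\item[(ii)] If every point of $\Delta(\overline k)$ is a collision point and
$\Delta$ meets every closed curve in $X$, then $\Sigma$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:types}, we may assume that all points of $\Sigma$ have the
same type. Let $Y$ be an irreducible component of the closure of $\Sigma$ in
$X_{\overline k}$. By Lemma \ref{lem:collision}, $Y$ contains no collision
point. In case (i), this gives $Y\neq X_{\overline k}$. In case (ii), $Y$ is
disjoint from $\Delta_{\overline k}$. Its image in $X$ is then a closed set
containing no closed curve, so $Y$ is a point.
\end{proof}

\begin{corollary}
Let $C\subset\PP^n_k$ be a smoothly branched curve of geometric genus $0$ and
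degree $d\geq4$ that lies in no hyperplane. Then no integral subset of
$\Pd^n\setminus C^*$ is Zariski dense. If no divisor $\nu^*H$ has a point of
multiplicity at least $d-1$, then $(\Pd^n,C^*)$ is arithmetically hyperbolic.
\end{corollary}

\begin{proof}
Take $X=\Pd^n$, $P=\Ct\times X$ and $\Delta=C^*$. Let $I$ be the family of
divisors $\nu^*H$, which is finite and flat of degree $d$. By Lemma
\ref{lem:dual}, the second claim is Theorem \ref{thm:criterion}(ii).

For the first claim we need a collision point. Let $u$ and $w$ be two affine
coordinates on $C$. The functions $1,u,w$ are linearly independent and the
characteristic is zero, so the second derivative of $w$ with respect to $u$ is
nonzero. For general $p$, the function
\[
w-w(p)-\frac{dw}{du}(p)\,\bigl(u-u(p)\bigr)
\]
therefore vanishes to order exactly $2$ at $p$. It defines a hyperplane $H$
with $\nu^*H=2p+E$, where $p\notin E$ and $\deg E=d-2\geq2$. So $H$ is a
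collision point, and Theorem \ref{thm:criterion}(i) applies.
\end{proof}

\end{document}
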